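# A short proof of the Rogers–Ramanujan recursion for the jets of a double point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai, Gorsky and Kivinen proved a recursion for the Hilbert series of the jet schemes of $x^2=0$ by first determining all syzygies among the jet equations. We give a one-page proof that avoids this classification. One elementary relation bounds the Hilbert series from above and from below, and the two bounds agree by induction. Their other results follow as short corollaries, including the formula conjectured by Gorsky, Oblomkov and Rasmussen.

## 1. Introduction

Let $\mathbf k$ be a field of characteristic zero, and put
$$
g_j=\sum_{i=0}^{j}x_ix_{j-i},\qquad R_n=\mathbf k[x_0,\dots,x_{n-1}],\qquad I_n=(g_0,\dots,g_{n-1})\subseteq R_n .
$$
Then $R_n/I_n$ is the coordinate ring of the $(n-1)$-jet scheme of $\operatorname{Spec}\mathbf k[x]/(x^2)$. Our $g_j$ is $f_{j+1}$ in [BGK]. Give $x_i$ the weight $q^it$, and let $H_n(q,t)$ be the bigraded Hilbert series of $R_n/I_n$.

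**Theorem** ([BGK, Theorem 1.1]). *For all $n\ge3$,*
$$
H_n(q,t)=\frac{H_{n-2}(q,qt)+t\,H_{n-3}(q,q^2t)}{1-q^{n-1}t},
$$
*with $H_0=1$, $H_1=1+t$ and $H_2=\dfrac1{1-qt}+t$.*

**Previous work.** For $n=\infty$ the Hilbert series is the Rogers–Ramanujan series. See Feigin–Stoyanovsky [FS], Capparelli–Lepowsky–Milas [CLM] and Bruschek–Mourtada–Schepers [BMS]. In that case the $g_j$ form a Gröbner basis [BMS], which fails in general for finite $n$.

For finite $n$, a closed formula for $H_n$ was conjectured in [GOR, Conjecture 4.1]. That formula and the Theorem were proved in [BGK]; see also [B]. I know of no other proof.

The proof in [BGK] computes the ideal $I_n\cap x_0R_n$. One inclusion is easy and gives an upper bound for $H_n$. The difficulty lies in the opposite inclusion. It is deduced from a description of the whole first syzygy module [BGK, Theorem 2.2], whose proof takes several pages of computation with arbitrary syzygies.

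**What is new.** We never prove the difficult inclusion directly. The relation $x_0g_n\in(g_0,\dots,g_{n-1})$ can be read in two ways:

- "$g_n$ kills $x_0$" gives the upper bound for the Hilbert series;
- "$x_0$ kills $g_n$" gives a lower bound.

The two bounds are given by commuting $q$-difference operators, and this forces them to coincide. The argument needs no syzygy module, Gröbner basis, free resolution or guessed closed formula.

The relation itself is known [GOR, §3.3], [BGK, Lemma 2.1]. Splitting by $x_0$ and shifting the variables is also standard [CLM, BMS, BGK]. The recursion given by our lower bound appears in [BGK, §5], as a further consequence of the syzygy theorem. The new idea is that the two easy inequalities prove each other sharp.

Section 2 is the complete proof of the Theorem and uses no outside results. Section 3, which is not needed for it, recovers the other results of [BGK].

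## 2. Proof of the Theorem

Work in $R=\mathbf k[x_0,x_1,\dots]$, whose bigraded pieces are finite-dimensional. For a bihomogeneous ideal $J$, write $h(J)$ for the Hilbert series of $R/J$. Inequalities between series are coefficientwise, so $J\supseteq J'$ implies $h(J)\le h(J')$. If $a\in R$ has weight $w$, the exact sequence
$$0\to R/(J:a)\xrightarrow{\,a\,}R/J\to R/(J+(a))\to0$$
gives
$$
h(J)=h(J+(a))+w\,h(J:a). \tag{1}
$$

Suppressing $q$ from the notation, put
$$
J_n=(g_0,\dots,g_{n-1})\subseteq R,\qquad E_j(t)=\prod_{i\ge j}\frac1{1-q^it},\qquad P_n(t)=h(J_n)=H_n(q,t)\,E_n(t).
$$
Note that $E_j(qt)=E_{j+1}(t)=(1-q^jt)E_j(t)$. The initial values in the Theorem are clear from $J_0=0$, $J_1=(x_0^2)$ and $J_2=(x_0^2,x_0x_1)$. Define
$$
U_n(t)=P_{n-2}(qt)+t\,P_{n-3}(q^2t),\qquad L_n(t)=P_{n-1}(t)-q^{n-1}t^2\,P_{n-3}(qt).
$$
After multiplication by $E_n$, the recursion in the Theorem says exactly that $P_n=U_n$.

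### Step 1: $L_n\le P_n\le U_n$ for $n\ge3$

Let $x(z)=\sum x_iz^i$ and $g(z)=x(z)^2=\sum g_jz^j$. Then $xg'-2x'g=0$. The coefficient of $z^{j-1}$ gives, for $j\ge1$,
$$
\sum_{i=0}^j(j-3i)\,x_ig_{j-i}=0,\qquad\text{and hence}\qquad x_0g_j\in J_j. \tag{2}
$$
Setting $x_0=0$ turns $g(z)$ into $z^2(x_1+x_2z+\cdots)^2$. Setting $x_0=x_1=0$ turns it into $z^4(x_2+x_3z+\cdots)^2$. Thus
$$
h(J_j+(x_0))=P_{j-2}(qt)\quad(j\ge2),\qquad h(J_j+(x_0,x_1))=P_{j-4}(q^2t)\quad(j\ge4). \tag{3}
$$
By (2), and because $x_0^2,\,x_0x_1\in J_n$, we have
$$
J_n:x_0\ \supseteq\ J_{n+1}+(x_0,x_1),\qquad\quad J_{n-1}:g_{n-1}\ \supseteq\ J_{n-1}+(x_0). \tag{4}
$$
Apply (1) to $(J_n,x_0)$ and to $(J_{n-1},g_{n-1})$, and use (3) and (4):
$$
\begin{aligned}
P_n&=h(J_n+(x_0))+t\,h(J_n:x_0)\ \le\ U_n,\\
P_n&=P_{n-1}-q^{n-1}t^2\,h(J_{n-1}:g_{n-1})\ \ge\ L_n .
\end{aligned}
$$

### Step 2: $L_n=P_n=U_n$

To start the induction at $n=0$, define $P_{-1}=E_0$, $P_{-2}=E_{-1}$ and $P_{-3}=0$ in $\mathbb Z((q))[[t]]$. Then:

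| $n$ | $L_n$ | $P_n$ | $U_n$ |
|---|---|---|---|
| $0$ | $E_0$ | $E_0$ | $E_0$ |
| $1$ | $(1-t^2)E_0$ | $(1+t)E_1$ | $E_1+tE_1$ |
| $2$ | $(1+t-qt^2)E_1$ | $E_1+tE_2$ | $E_1+tE_2$ |

The entries in each row agree, since $E_1=(1-t)E_0$ and $E_2=(1-qt)E_1$.

Let $n\ge3$, and suppose that $L_j=P_j=U_j$ for $0\le j<n$. Then
$$
\begin{aligned}
U_n(t)&=L_{n-2}(qt)+t\,L_{n-3}(q^2t)\\
&=P_{n-3}(qt)+t\,P_{n-4}(q^2t)-q^{n-1}t^2\bigl(P_{n-5}(q^2t)+qt\,P_{n-6}(q^3t)\bigr)\\
&=U_{n-1}(t)-q^{n-1}t^2\,U_{n-3}(qt)\\
&=L_n(t).
\end{aligned}
$$
The first and last equalities use the induction hypothesis, and the middle two use only the definitions. By Step 1, $L_n=P_n=U_n$. This proves the Theorem. ∎

*Remark.* For a given $n\geq 2$ we divided only by $2,\dots,n$. So the proof also works in characteristic greater than $n$.

## 3. The other results of [BGK]

### 3.1. Closed formulas

Let $\binom ab_q$ be the Gaussian binomial coefficient, taken to be $0$ unless $0\le b\le a$. Let $(t;q)_p=\prod_{i=0}^{p-1}(1-q^it)$.

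**Corollary 1** ([BGK, Theorems 1.2 and 1.7]). *With $r=r(n,p)=\lfloor (n-p)/2\rfloor$,*
$$
H_n=\sum_{p\ge0}\frac{q^{p(p-1)}t^p\binom{r+1}{p}_q}{\prod_{i=n-r}^{n-1}(1-q^it)}.
$$
*Moreover, as conjectured in [GOR],*
$$
H_n=\frac1{(t;q)_n}\sum_{p\ge0}(-1)^p(t;q)_p\left(q^{\frac{5p^2-3p}2}t^{2p}\binom{n-2p+1}p_q-q^{\frac{5p^2+5p}2}t^{2p+2}\binom{n-2p-1}p_q\right).
$$

*Proof.* Multiplied by $E_n$, the right sides become $\sum_pF_{n,p}$ and $\sum_p(B^0_{n,p}-B^1_{n,p})$, where
$$
F_{n,p}=q^{p(p-1)}t^p\binom{r+1}p_qE_{n-r},\qquad
B^\epsilon_{n,p}=(-1)^pq^{\frac{5p^2-3p}2+4\epsilon p}\,t^{2p+2\epsilon}\binom{n+1-2p-2\epsilon}p_qE_p .
$$
For $n=0,1,2$, the first sum is the entry $U_n$ of the table and the second is the entry $L_n$. For $(a,b)\ne(-1,0)$ we have the $q$-Pascal rules
$$
\binom{a+1}b_q=q^b\binom ab_q+\binom a{b-1}_q=\binom ab_q+q^{a+1-b}\binom a{b-1}_q .
$$
Let $n\ge3$. Since $r(n-2,p)=r(n-3,p-1)=r(n,p)-1$, the first rule gives
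$$F_{n,p}(t)=F_{n-2,p}(qt)+tF_{n-3,p-1}(q^2t).$$
The second rule gives
$$B^\epsilon_{n,p}(t)=B^\epsilon_{n-1,p}(t)-q^{n-1}t^2B^\epsilon_{n-3,p-1}(qt).$$
So the two sums satisfy the recursions $P_n=U_n$ and $P_n=L_n$ respectively, and both equal $P_n$. ∎

### 3.2. Syzygies

Both bounds in Step 1 are attained, so both inclusions in (4) are equalities. In particular,
$$
J_j:g_j=J_j+(x_0)\qquad(j\ge1), \tag{5}
$$
where the case $j=1$ is immediate. The syzygy theorem, which is the starting point of [BGK], now follows at once.

**Corollary 2** ([BGK, Theorem 2.2]). *The syzygies of $g_0,\dots,g_{n-1}$ are generated by the relations $g_ig_j-g_jg_i=0$ and the relations in (2) with $1\le j<n$.*

*Proof.* Suppose $\sum_{i\le j}a_ig_i=0$ with $j\ge1$. Then $a_j\in J_j+(x_0)$ by (5). Subtracting multiples of the listed relations makes $a_j=0$, and we induct on $j$. To pass from $R$ to $R_n$, set $x_i=0$ for $i\ge n$. ∎

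### 3.3. Gröbner bases

Let $S$ be the shift $x_i\mapsto x_{i+1}$. Use the graded reverse lexicographic order with $x_0<x_1<\cdots$. Thus, in each degree, the monomials divisible by $x_0$ are the smallest. The leading monomial of $g_j$ is $\ell_j=x_{\lfloor j/2\rfloor}x_{\lceil j/2\rceil}$, and $S\ell_j=\ell_{j+2}$.

**Corollary 3** ([BGK, Theorem 1.3 and §4]). *The initial ideal $M_n$ of $J_n$ is minimally generated by $\ell_0,\dots,\ell_{n-1}$ and the monomials*
$$x_{i_1}\cdots x_{i_d}\,\ell_{n+d-1}\qquad(d\ge1)$$
*for which consecutive terms of $i_1<\dots<i_d<\lfloor\frac{n+d-1}2\rfloor$ differ by at least $2$. Hence, for $k>2$, the reduced Gröbner basis of $I_n$ has $\binom{\lfloor (n-k+1)/2\rfloor}{k-2}$ elements of degree $k$, where $\binom ab=0$ for $a<b$.*

*Proof.* We first show that for $n\ge3$,
$$
M_n=\bigl(x_0^2,\ x_0x_1,\ SM_{n-2},\ x_0S^2M_{n-3}\bigr). \tag{6}
$$
Let $f\neq 0$ be bihomogeneous. If $f\in J_{n-2}$, some bihomogeneous element of $J_n$ is congruent to $Sf$ modulo $x_0$, and it has the same leading monomial as $Sf$. If $f\in J_{n-3}$, then $x_0S^2f\in J_n$ by (4). This proves $\supseteq$.

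A monomial outside the right side of (6) is either $Su$ with $u\notin M_{n-2}$ or $x_0S^2v$ with $v\notin M_{n-3}$. The generating series of these monomials is therefore at most $U_n=h(M_n)$. This proves (6).

The listed monomials generate $M_n$ for $n\le2$, since the gap condition forces $3d\le n-1$. For $n\ge 3$, substitute the lists for $n-2$ and $n-3$ into (6). The result is the list for $n$, together with the redundant monomials $x_0\ell_j$ for $4\le j<n$.

Each listed monomial is divisible by exactly one $\ell_j$, and this $j$ determines its degree. So none divides another. Finally, for $d=k-2$ there are $\binom{\lfloor (n+d-1)/2\rfloor-d}{d}$ choices of $i_1,\dots,i_d$, which is the stated number. ∎

### 3.4. Betti numbers

**Corollary 4** ([BGK, Theorem 1.4 and Corollary 1.5]). *The Betti numbers $b(i,n)$ of $R_n/I_n$ satisfy*
$$b(i,n)=b(i,n-1)+b(i-1,n-3)+b(i-2,n-3)\qquad(n\ge3).$$
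*The projective dimension of $R_n/I_n$ is $\lceil 2n/3\rceil$.*

*Proof.* Let $K_n=(R/J_n)\otimes\Lambda(\xi_0,\xi_1,\dots)$ be the Koszul complex, with $\partial\xi_i=x_i$. Its homology algebra $T_n$ has dimension $b(i,n)$ in homological degree $i$. Put
$$\xi=\sum\xi_iz^i,\qquad e=x\xi=\sum e_jz^j,\qquad m=x\xi\xi'=\sum m_jz^j.$$
Then $\partial e=g$ and $\partial m=g\xi'-\frac12g'\xi$. So in $K_n$ the elements $e_0,\dots,e_{n-1},m_0,\dots,m_{n-2}$ are cycles, which we call *basic*, while
$$
\partial e_n=g_n,\qquad \partial m_{n-1}=-\tfrac n2\,g_n\xi_0. \tag{7}
$$

We show by induction that the basic cycles generate $T_n$ as an algebra. The spaces $T_0,T_1,T_2$ have bases $\{1\}$, $\{1,e_0\}$ and $\{1,e_0,e_1,m_0\}$. Assume the claim up to some $n\ge2$, and let $A\subseteq T_{n+1}$ be the subalgebra generated by the basic cycles of $K_{n+1}$. By (5), the sequence
$$
0\to K_n/x_0K_n\xrightarrow{\ g_n\ }K_n\to K_{n+1}\to0
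$$
is exact. Extend $S$ by $S\xi_i=\xi_{i+1}$. Then $K_n/x_0K_n=SK_{n-2}\oplus\xi_0\,SK_{n-2}$ as complexes, so the connecting map has the form
$$\delta:T_{n+1}\to ST_{n-2}\oplus\xi_0\,ST_{n-2}.$$

Let a bar denote setting $x_0=\xi_0=0$. Then $\bar e=z^2Se$ and $\bar m=z^3Sm$. By induction, $ST_{n-2}$ is therefore spanned by the classes $[\bar v]$, where $v=m_{n-1}^kw$, $k\geq0$, and $w$ is a product of basic cycles of $K_n$. By (7),
$$
\delta[m_{n-1}v]=-\tfrac{n(k+1)}2\,\xi_0[\bar v],\qquad \delta[e_nv]\equiv[\bar v]\pmod{\xi_0\,ST_{n-2}}.
$$
Thus $\delta$ maps $A$ onto its whole target. The kernel of $\delta$ is the image of $T_n$, which lies in $A$ by induction. Hence $A=T_{n+1}$, completing the induction.

Since $\delta$ is surjective, the long exact sequence breaks into short exact sequences. They give
$$b(i,n+1)=b(i,n)+b(i-1,n-2)+b(i-2,n-2).$$
The projective dimensions $d_n$ therefore satisfy $d_n=\max(d_{n-1},d_{n-3}+2)$, with $d_0,d_1,d_2=0,1,2$. So $d_n=\lceil2n/3\rceil$. ∎

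## References

[B] Y. Bai, *Recursive relations for the Hilbert series for certain quadratic ideals*, undergraduate thesis, University of California, Davis, 2018.

[BGK] Y. Bai, E. Gorsky, O. Kivinen, *Quadratic ideals and Rogers–Ramanujan recursions*, Ramanujan J. **52** (2020), 67–89; arXiv:1805.01593. Numbering follows the arXiv source of May 2018.

[BMS] C. Bruschek, H. Mourtada, J. Schepers, *Arc spaces and the Rogers–Ramanujan identities*, Ramanujan J. **30** (2013), 9–38.

[CLM] S. Capparelli, J. Lepowsky, A. Milas, *The Rogers–Ramanujan recursion and intertwining operators*, Commun. Contemp. Math. **5** (2003), 947–966.

[FS] B. Feigin, A. Stoyanovsky, *Functional models of the representations of current algebras, and semi-infinite Schubert cells*, Funct. Anal. Appl. **28** (1994), 55–72.

[GOR] E. Gorsky, A. Oblomkov, J. Rasmussen, *On stable Khovanov homology of torus knots*, Exp. Math. **22** (2013), 265–281; arXiv:1206.2226.
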